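\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\ualpha}{\boldsymbol{\alpha}}
\newcommand{\image}{\mathrm{Im}}
\newcommand{\et}{\quad\mbox{and}\quad}

\begin{document}

\title[Diophantine approximation spectra are Peano continua]
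{Diophantine approximation spectra\\ are Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge 2$ be an integer. The spectrum of a finite family of exponents of
Diophantine approximation is the set of its values at the points of $\bR^n$
with $\bQ$-linearly independent coordinates. Roy proved that every spectrum is
compact and connected. We show that every spectrum is a continuous image of
$[0,1]$, and so is path connected and locally path connected. We also show that
path connectedness cannot be strengthened to simple connectedness. All spectra
are contractible when $n\le 3$, but for each $n\ge 4$ there is one which is not
simply connected. For each $n\ge 5$ there is one which is not even semi-locally
simply connected.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $n\ge 2$ be an integer and let $\uu$ be a non-zero point of $\bR^n$. In the
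parametric geometry of numbers of Schmidt and Summerer \cite{SS2009,SS2013},
normalized as in \cite{R2015}, rational approximation to $\uu$ is encoded by a
single map $\uL_\uu\colon[0,\infty)\to\bR^n$. The coordinates of $\uL_\uu(q)$
are the logarithms of the successive minima, with respect to $\bZ^n$, of the
convex body
\[
 \{\ux\in\bR^n\,;\ \ux\cdot\ux\le 1,\ |\ux\cdot\uu|\le e^{-q}\}.
\]
Up to a homography, each of the usual exponents of approximation to $\uu$ is the
lower limit of a linear form evaluated at $q^{-1}\uL_\uu(q)$. This led Roy
\cite{R2017} to the following notion.

\begin{definition}
For a linear map $T=(T_1,\dots,T_m)\colon\bR^n\to\bR^m$, let $\mu_T(\uL_\uu)$ be
the point of $\bR^m$ with coordinates
$\liminf_{q\to\infty}q^{-1}T_j(\uL_\uu(q))$ for $j=1,\dots,m$. The
\emph{spectrum} $\image^*(\mu_T)$ is the set of these points, taken over all
$\uu\in\bR^n$ with $\bQ$-linearly independent coordinates.
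\end{definition}

Few spectra have been computed, and even a pair of natural exponents may have a
complicated one \cite{RR2025}. The following general facts are known.
\begin{itemize}
\item Every spectrum is compact and connected \cite[Theorem 1.2]{R2017}. The
proof joins a dense set of points of the spectrum to a fixed point by paths, and
then takes the closure.
\item For $n=3$, every spectrum is semi-algebraic and closed under
coordinate-wise minimum \cite[Corollary 1.5 and Theorem 1.6]{R2017}.
\item For $n\ge 4$, Rivard-Cooke and Roy \cite{RR2020} showed that each of the
last two properties may fail.
\end{itemize}
Since a spectrum need not be semi-algebraic, these results do not tell us
whether it is path connected, or whether it is locally connected. Our first
theorem answers both questions. Recall that a \emph{Peano continuum} is a
non-empty compact, connected and locally connected metric space. By the
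Hahn--Mazurkiewicz theorem, these are exactly the metric spaces which are
continuous images of $[0,1]$. They are path connected and locally path connected
\cite[Chapter VIII]{Na1992}.

\begin{theorem}
\label{thm:peano}
For each $n\ge 2$ and each linear map $T\colon\bR^n\to\bR^m$, the spectrum
$\image^*(\mu_T)$ is a Peano continuum.
\end{theorem}

This applies for instance to the joint spectrum of all the ordinary and uniform
exponents of Laurent \cite{La2009}. We deduce it from a statement which does not
involve $T$. Let $\cF(\uL_\uu)$ denote the set of limit points of
$q^{-1}\uL_\uu(q)$ as $q\to\infty$, and put
\[
 \cH_n=\{\cF(\uL_\uu)\,;\ \uu\in\bR^n
 \text{ has $\bQ$-linearly independent coordinates}\}.
\]
We equip this collection of compact subsets of $[0,1]^n$ with the Hausdorff
distance attached to the maximum norm $\|\ \|$. The map
\begin{equation}
\label{eq:mu}
 \mu_T\colon\cH_n\longrightarrow\bR^m,\qquad
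 \mu_T(F)=\big(\min T_1(F),\dots,\min T_m(F)\big)
\end{equation}
is continuous, and its image is $\image^*(\mu_T)$. So Theorem \ref{thm:peano}
follows from the next result.

\begin{theorem}
\label{thm:H}
For each $n\ge 2$, the space $\cH_n$ is a Peano continuum.
\end{theorem}

One may now hope that every spectrum is contractible. Our last theorem
determines the dimensions in which this is true.

\begin{theorem}
\label{thm:sharp}
{\rm(i)} If $n\le 3$, every spectrum is contractible.

{\rm(ii)} For each $n\ge 4$, there is a linear map $T\colon\bR^n\to\bR^7$ whose
spectrum is not simply connected.

{\rm(iii)} If $n\ge 5$, this map can be chosen so that each neighborhood of $0$
in $\image^*(\mu_T)$ contains a loop based at $0$ which is not null-homotopic in
$\image^*(\mu_T)$.
\end{theorem}

Thus Theorem \ref{thm:peano} has no analogue for loops, either globally or
locally. We do not know whether (iii) also holds for $n=4$. Our map $T$ is built
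for the purpose, and it gives no information on the homotopy type of the spectra
of the classical exponents.

In Section \ref{sec:cycles}, we recall what we need about $n$-systems and rewrite
the self-similar ones, in logarithmic coordinates, as periodic walks. Section
\ref{sec:deform} provides two ways of constructing short paths in $\cH_n$. In
Section \ref{sec:local}, we use them to erase repetitions from a periodic walk
until only finitely many possibilities remain for its limit set. This proves
Theorem \ref{thm:H}. Part (i) of Theorem \ref{thm:sharp} is derived in Section
\ref{sec:low}, and the other parts occupy the last three sections. There we find
two disjoint pieces of $\cH_n$ whose images under $\mu_T$ meet only in a very
thin set.

\section{Systems and cycles}
\label{sec:cycles}

Let $\ue_1,\dots,\ue_n$ be the standard basis of $\bR^n$ and let
$\ue=(1,\dots,1)$. The following notion is due to Schmidt and Summerer
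\cite{SS2013}; see \cite[Definition 2.1]{R2017} for the present normalization.

\begin{definition}
An \emph{$n$-system} is a continuous map
$\uP=(P_1,\dots,P_n)\colon[q_0,\infty)\to\bR^n$ with the following properties.
\begin{itemize}
\item[(S1)] We have $0\le P_1(q)\le\dots\le P_n(q)$, and these numbers have sum
$q$.
\item[(S2)] Each compact subinterval splits into finitely many intervals on each
of which one component has slope $1$ while the others are constant. We say that
this component \emph{moves} there.
\item[(S3)] If $P_\ell$ moves just before $q$ and $P_k$ moves just after $q$,
with $k>\ell$, then $P_\ell(q)=\dots=P_k(q)$.
\end{itemize}
It is \emph{proper} if $P_1$ is unbounded, and \emph{self-similar} if
$\uP(\rho q)=\rho\uP(q)$ for some $\rho>1$ and all $q\ge q_0$.
\end{definition}

We define $\cF(\uP)$ and $\mu_T(\uP)$ in the same way as for $\uL_\uu$. We rely
on the following results of Roy.

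\begin{theorem}
\label{thm:roy}
{\rm(i)} $\cH_n$ consists of the sets $\cF(\uP)$ where $\uP$ is a proper
$n$-system.

{\rm(ii)} The sets $\cF(\uP)$ where $\uP$ is self-similar with positive
components are dense in $\cH_n$.

{\rm(iii)} $\cH_n$ is compact.
\end{theorem}

Part (i) follows from the main result of \cite{R2015}, in the form
\cite[Theorem 2.2]{R2017}, and (ii) follows from \cite[Theorem 7.1]{R2017}. By
\cite[Corollary 8.4]{R2017}, for any sequence $(F_i)$ in $\cH_n$ there is
$F\in\cH_n$ with $\liminf F_i\subseteq F\subseteq\limsup F_i$ (topological
limits of sets). So $\cH_n$ is closed in the compact space of all non-empty
compact subsets of $[0,1]^n$, which gives (iii).

It is convenient to forget the time $q$ and to take logarithms of the
components. The rules below are those of the ball game by which Ghidelli
describes $n$-systems (see \cite[Section 2]{RR2020}).

\begin{definition}
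A \emph{state} is a pair $(\uy,k)$ where $\uy\in\bR^n$ satisfies
$y_1\le\dots\le y_n$ and where $k\in\{1,\dots,n\}$. We call $k$ its \emph{index}.
A \emph{walk} is a finite sequence of states in which each step has one of the
following forms:
\begin{itemize}
\item a \emph{move} $(\uy,k)\to(\uy+t\ue_k,k)$, of length $t\ge0$;
\item $(\uy,k)\to(\uy,k-1)$;
\item $(\uy,k)\to(\uy,k+1)$, allowed only if $y_k=y_{k+1}$.
\end{itemize}
The \emph{points} of the walk are those of the polygonal line through the
successive vectors $\uy$. A \emph{cycle} of period $p>0$ is a walk from a state
$(\uy,k)$ to $(\uy+p\ue,k)$. The \emph{trace} $F(\gamma)$ of a cycle $\gamma$ is
the image of its set of points under the map
\[
 \pi(\uy)=(e^{y_1}+\dots+e^{y_n})^{-1}(e^{y_1},\dots,e^{y_n}).
\]
\end{definition}

By a translate, we always mean a translate by a multiple of $\ue$. Translation
does not affect $\pi$. We often view a cycle of period $p$ as the two-sided
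infinite walk obtained by concatenating its translates by $p\bZ\ue$. We may
start it at any of its states, or replace $p$ by a multiple, without changing
its trace.

\begin{lemma}
\label{lem:union}
The traces of cycles form a dense subset of $\cH_n$. If a non-empty compact set
is a union of traces of cycles which all start at the same state, then it
belongs to $\cH_n$.
\end{lemma}

\begin{proof}
Repeat a cycle $\gamma$ indefinitely, exponentiate the coordinates, and
parametrize the resulting curve by their sum. We get a map $\uP$ satisfying (S1)
and (S2). If two consecutive moves of positive length have indices $\ell<k$,
then between them the index passes from $j$ to $j+1$ for each
$j=\ell,\dots,k-1$. This gives (S3). So $\uP$ is a proper $n$-system, and
$\cF(\uP)=F(\gamma)$. Conversely, the logarithms of the components of a
self-similar system with positive components describe a cycle. Thus the first
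assertion follows from Theorem \ref{thm:roy}.

Finitely many cycles with the same initial state can be translated and
concatenated, so the union of their traces is a trace. The compact set in the
second assertion is a limit of such finite unions, and $\cH_n$ is closed.
\end{proof}

We call $y_n-y_j$ the $j$-th \emph{depth} of $\uy$, and $y_{j+1}-y_j$ its $j$-th
\emph{gap}.

\begin{lemma}
\label{lem:depth}
Let $\epsilon>0$. Suppose that, for each $j$, the $j$-th depths $d,d'\ge 0$ of
$\uy$ and $\uy'$ satisfy one of the conditions
\[
 |d-d'|\le\epsilon,\qquad
 e^{-\epsilon}d\le d'\le e^{\epsilon}d,\qquad
 \min\{d,d'\}\ge\log(1/\epsilon).
\]
Then $\|\pi(\uy)-\pi(\uy')\|\le n\epsilon$.
\end{lemma}

\begin{proof}
Each condition implies $|e^{-d}-e^{-d'}|\le\epsilon$. The point $\pi(\uy)$ is the
quotient of $(e^{y_j-y_n})_{1\le j\le n}$ by the sum of its coordinates. This sum
is at least $1$, and it changes by at most $(n-1)\epsilon$ when $\uy$ is replaced
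by $\uy'$.
\end{proof}

\section{Rounding and thickening}
\label{sec:deform}

Let $\nu\colon\bR\to\bR$ be non-decreasing. Applying $\nu$ to all coordinates in
all states of a walk $\gamma$ yields a walk $\nu(\gamma)$. This is a variant of
\cite[Proposition 3.4]{R2017}. When $\nu$ is continuous, the points of
$\nu(\gamma)$ are the images $\nu(\uy)$ of the points $\uy$ of $\gamma$. If
$\gamma$ is a cycle of period $p$, and if $\nu(x+p)=\nu(x)+p'$ for all $x$, with
$p'>0$, then $\nu(\gamma)$ is a cycle of period $p'$.

We say that a path in $\cH_n$ has \emph{size} at most $\epsilon$ if it stays
within distance $\epsilon$ of its initial point.

\begin{lemma}
\label{lem:round}
Let $\gamma$ be a cycle and let $\epsilon>0$. There is a path of size at most
$2n\epsilon$ from $F(\gamma)$ to the trace of a cycle $\gamma'$ whose states have
all their coordinates in $\epsilon\bZ$. For each $j$, the largest $j$-th depth on
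$\gamma'$ exceeds that on $\gamma$ by at most $2\epsilon$.
\end{lemma}

\begin{proof}
Choose a period $p$ of $\gamma$ larger than all depths on $\gamma$, and choose
$p'\in\epsilon\bZ\cap[p,p+\epsilon]$. For $t\in[0,1]$, put
\[
 \nu_t(x)=(1-t)x+t\epsilon\Big\lfloor\frac{p'x}{p\epsilon}\Big\rfloor .
\]
Each $\nu_t(\gamma)$ is a cycle. Its states depend continuously on $t$, and so
does its trace. For $|x-x'|\le p$, the difference $\nu_t(x)-\nu_t(x')$ is within
$2\epsilon$ of $x-x'$. So the depths at corresponding states of $\gamma$ and
$\nu_t(\gamma)$ differ by at most $2\epsilon$. By linearity, the same holds along
the moves. We take $\gamma'=\nu_1(\gamma)$ and apply Lemma \ref{lem:depth}.
\end{proof}

The second construction connects cycles with different combinatorics. For
$t\ge0$, we say that $\uy$ and $\uy'$ are \emph{$t$-close} if each gap of $\uy'$
is the corresponding gap of $\uy$ multiplied by a number in $[e^{-t},e^t]$. The
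same then holds for the depths, so $\|\pi(\uy)-\pi(\uy')\|\le nt$. Two states are
$t$-close if they have the same index and $t$-close vectors. For a cycle
$\gamma$, we define
\[
 F_t(\gamma)=\{\pi(\uy')\,;\ \uy' \text{ is $t$-close to a point of }\gamma\}.
\]
This set is compact, and $F_0(\gamma)=F(\gamma)$. The map $t\mapsto F_t(\gamma)$
is $n$-Lipschitz, because a point which is $(t+t')$-close to $\uy$ is $t'$-close
to some point which is $t$-close to $\uy$.

\begin{lemma}
\label{lem:thick}
If $(\ux',k)$ is $t$-close to a state $(\ux,k)$ of a cycle $\gamma$, then
$F_t(\gamma)$ is a union of traces of cycles starting at $(\ux',k)$.
\end{lemma}

\begin{proof}
Let $\uy'$ be $t$-close to a point $\uy$ of $\gamma$. View $\gamma$ as an
infinite walk. Choose on it translates $(\ux^-,k)$ and $(\ux^+,k)$ of $(\ux,k)$,
before and after $\uy$, with $x^-_n<y_1$ and $y_n<x^+_1$. The coordinates of
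$\ux^-$, $\uy$ and $\ux^+$ lie in three disjoint intervals. So there is a
continuous piecewise linear map $\nu$, with slopes in $[e^{-t},e^t]$, which sends
these three points to translates of $\ux'$, $\uy'$ and $\ux'$ respectively. Apply
$\nu$ to the part of $\gamma$ from $(\ux^-,k)$ to $(\ux^+,k)$. Up to translation,
the result is a cycle starting at $(\ux',k)$. Its trace contains $\pi(\uy')$ and
is contained in $F_t(\gamma)$.
\end{proof}

\begin{proposition}
\label{prop:close}
Let $\gamma$ and $\gamma'$ be cycles such that each point of either one is
$t$-close to a point of the other. Suppose also that some state of $\gamma$ is
$t$-close to a state of $\gamma'$. Then there is a path of size at most $2nt$
from $F(\gamma)$ to $F(\gamma')$ in $\cH_n$.
\end{proposition}

\begin{proof}
Let $0\le s\le t$. Apply Lemma \ref{lem:thick} to both cycles, taking for
$(\ux',k)$ the given state of $\gamma'$. With Lemma \ref{lem:union}, this shows
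that $F_s(\gamma')$ and $F_t(\gamma)\cup F_s(\gamma')$ belong to $\cH_n$. The
same holds with $\gamma$ and $\gamma'$ interchanged. By hypothesis, we have
$F(\gamma')\subseteq F_t(\gamma)$ and $F(\gamma)\subseteq F_t(\gamma')$. So these
four families, parametrized by $s$, connect successively
\[
 F(\gamma),\quad F_t(\gamma),\quad F_t(\gamma)\cup F_t(\gamma'),\quad
 F_t(\gamma'),\quad F(\gamma').
\]
All their members are within distance $2nt$ of $F(\gamma)$.
\end{proof}

\section{Local connectedness of the spectra}
\label{sec:local}

Rounded cycles with bounded depths have only finitely many traces. So our task
is to reduce the depths along a short path. A large depth arises when the upper
coordinates travel far while the lower ones rest. The upper coordinates then
repeat a configuration, and we erase the repetition. This may have to be done
arbitrarily many times, so we do it in a way which prevents errors from
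accumulating.

\begin{proposition}
\label{prop:short}
Let $1\le k<n$, $\epsilon>0$ and $M\ge0$. Call a cycle \emph{admissible} if all
its states satisfy
\[
 y_{k+1},\dots,y_n\in\epsilon\bZ \et y_n-y_{k+1}\le M.
\]
There is a constant $M'=M'(n,k,\epsilon,M)$ such that the trace of any admissible
cycle is joined, by a path of size at most $3n\epsilon$, to the trace of a cycle
on which $y_n-y_k\le M'$.
\end{proposition}

\begin{proof}
We refer to $y_{k+1},\dots,y_n$ as the upper coordinates, and to the others as
the lower ones. In an admissible cycle, we may assume that all moves of index
$>k$ have length $\epsilon$, by subdividing them and discarding those of length
$0$. The \emph{pattern} of such a move consists of its index and of the depths of
the upper coordinates in its initial state. Let $N$ be the number of possible
patterns, and put $H=(N+1)^2\epsilon$. Choose $\Lambda\in\epsilon\bZ$ with
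\[
 \Lambda>M+H,\qquad \Lambda\ge\log(1/\epsilon),\qquad
 1-\frac{H}{\Lambda-M}\ge e^{-\epsilon},
\]
and set $M'=3\Lambda$. The \emph{truncation} of a point $\uy$ is the vector with
coordinates $\min\{y_n-y_j,\Lambda\}$ for $j=1,\dots,n$.

\smallskip
\emph{Claim.} Let $\gamma$ be an admissible cycle of period $p$ on which
$y_n-y_k$ exceeds $M'$ somewhere. Then there is an admissible cycle $\gamma'$ of
period at most $p-\epsilon$ whose points have the same set of truncations as
those of $\gamma$, and such that $\gamma$ and $\gamma'$ satisfy the hypotheses of
Proposition \ref{prop:close} with $t=\epsilon$.

\smallskip
The claim implies the proposition. Indeed, it can be applied only finitely many
times in succession, since periods are positive. All the cycles so obtained have
the same truncations. By Lemma \ref{lem:depth}, their traces are therefore within
distance $n\epsilon$ of the first one. By Proposition \ref{prop:close},
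consecutive traces are joined by paths of size at most $2n\epsilon$.

To prove the claim, view $\gamma$ as an infinite walk and choose a state with
$y_n-y_k>3\Lambda$. Every coordinate increases during a period, so each period
contains a step from index $k$ to index $k+1$. Consider the last such step before
the chosen state, and let $a\in\epsilon\bZ$ be the common value of $y_k$ and
$y_{k+1}$ there. From that step up to the chosen state, the index is $>k$ during
an initial stretch and is $\le k$ afterwards. During this stretch, the lower
coordinates are constant, with $y_k=a$, while $y_n$ grows from at most $a+M$ to
more than $a+3\Lambda$. Let $\omega$ be a part of the stretch going from a state
with $y_n=a+\Lambda$ to a state with $y_n=a+3\Lambda$. It is shorter than a
period. So $p\ge2\Lambda$, and we may write one period of $\gamma$ as $\omega$
followed by a walk $\beta$.

The walk $\omega$ has at least $2\Lambda/\epsilon\ge(N+1)^2$ moves. Group the
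first $(N+1)^2$ of them into $N+1$ blocks of $N+1$ consecutive moves. At most $N$
blocks contain the first occurrence of a pattern in $\omega$. So there is a block
all of whose patterns occur in earlier blocks. Two of its moves have the same
pattern. Let $\lambda$ be the part of $\omega$ between the initial states of these
two moves. Along $\lambda$, all upper coordinates increase by the same amount
$s\in\epsilon\bZ$, and $0<s\le H$.

Let $\nu$ be the continuous function with $\nu(a)=a$ which has slope
$1-s/\Lambda$ on $[a+\Lambda,a+2\Lambda]+p\bZ$ and slope $1$ elsewhere. Its slopes
lie in $[e^{-\epsilon},1]$, it satisfies $\nu(x+p)=\nu(x)+p-s$, and
\begin{equation}
\label{eq:nu}
 \nu(x)=\begin{cases}
  x &\text{if } a\le x\le a+\Lambda,\\
  x-s &\text{if } a+2\Lambda\le x\le a+\Lambda+p.
 \end{cases}
\end{equation}
Form a walk $\omega'$ from $\omega$ by deleting $\lambda$, subtracting $s$ from
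the upper coordinates after $\lambda$, and applying $\nu$ to the lower coordinates
throughout. By \eqref{eq:nu} and the inequality $M\le\Lambda$, this walk has the
same initial and final states as $\nu(\omega)$. So $\omega'$ followed by
$\nu(\beta)$ is a cycle $\gamma'$ of period $p-s$. Its initial state is
$\epsilon$-close to that of $\gamma$.

Let $\uy$ be a point of $\beta$. It is $\epsilon$-close to $\nu(\uy)$. Since
$a+3\Lambda\le y_n\le a+\Lambda+p$, we have $\nu(x)=x-s$ on
$[y_n-\Lambda,y_n]$. So $\uy$ and $\nu(\uy)$ have the same truncation, and $\nu$
simply subtracts $s$ from the upper coordinates of $\uy$. It follows in
particular that $\gamma'$ is admissible.

Finally, for each point $\uy$ of $\omega$, there is a point $\uy'$ of $\omega'$
whose upper coordinates have the same depths, with $|y_n-y'_n|\le H$, and
conversely. This is clear outside of $\lambda$. For a point on a move of
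$\lambda$, we use an earlier move with the same pattern. At both $\uy$ and
$\uy'$, the $k$-th coordinate is $a$ and the $n$-th is at least $a+\Lambda$. So
they have the same truncation. Their $k$-th gaps are at least $\Lambda-M$ and
differ by at most $H$, and their lower coordinates correspond under $\nu$. So they
are $\epsilon$-close. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
The space $\cH_n$ is compact by Theorem \ref{thm:roy}. For connectedness, we
argue as in \cite[Corollary 3.5]{R2017}. If we multiply all coordinates of a
cycle by $t\in(0,1]$, its trace varies continuously and tends to $\{\ue/n\}$ as
$t\to0$. So the traces lie in a single connected component of $\cH_n$, and they
are dense.

Now fix $\epsilon>0$ and take any cycle. Its $n$-th depth is $0$. For
$k=n-1,\dots,1$ in turn, apply Lemma \ref{lem:round} and then Proposition
\ref{prop:short}. At the end, apply Lemma \ref{lem:round} once more. This gives a
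path of size at most $5n^2\epsilon$ which ends at the trace of a cycle with
states in $\epsilon\bZ^n$, all of whose depths are bounded in terms of $n$ and
$\epsilon$. Up to translation, only finitely many moves can occur in such cycles.
So the path ends in a finite set $\{G_1,\dots,G_J\}\subseteq\cH_n$ which depends
only on $n$ and $\epsilon$.

Let $\cC_i$ be the closure of the union of all paths in $\cH_n$ of diameter at
most $10n^2\epsilon$ which end at $G_i$. It is compact and connected, of diameter
at most $20n^2\epsilon$. The sets $\cC_1,\dots,\cC_J$ cover all traces, so they
cover $\cH_n$. For any $F\in\cH_n$, the union of those $\cC_i$ which contain $F$
is then a connected neighborhood of $F$ of diameter at most $40n^2\epsilon$. As
$F$ and $\epsilon$ are arbitrary, $\cH_n$ is locally connected. (This last step
is Sierpi\'nski's criterion.)
\end{proof}

\section{Contractibility in dimension at most 3}
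\label{sec:low}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (i)]
Let $\cS=\image^*(\mu_T)\subseteq\bR^m$. For $n=3$, this set is closed under
coordinate-wise minimum by \cite[Corollary 1.5]{R2017}. The same holds for $n=2$,
because the members of $\cH_2$ are segments issued from $(1/2,1/2)$ in the
direction of $(0,1)$, and so are nested. The coordinate-wise infimum of a
non-empty compact subset of $\cS$ is the minimum of $m$ of its points, and
therefore lies in $\cS$.

We conclude by a standard argument on topological semilattices. Every Peano
continuum carries a geodesic metric which defines its topology \cite{Bi1949}.
Choose such a metric on $\cS$. The closed ball $B(\ualpha,t)$ then depends
continuously on $(\ualpha,t)$. So $(\ualpha,t)\mapsto\inf B(\ualpha,t)$ is a
continuous map from $\cS\times[0,\infty)$ to $\cS$. It is the identity for $t=0$,
and it is constant once $t$ reaches the diameter of $\cS$.
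\end{proof}

\section{Two families of systems with the same exponents}
\label{sec:example}

From now on, we assume that $n\ge4$. We denote by $A,B,C,D$ the last four
coordinate functions on $\bR^n$, in this order. We denote by $Z$ the coordinate
which precedes $A$ if $n\ge5$, and we put $Z=0$ if $n=4$. Let $r=400n$, and let
$\delta\in(0,1/10]$ be sufficiently small in terms of $n$. We set $V=r^2A+2C-D$
and define $T=(T_1,\dots,T_7)$ by
\begin{align*}
 T_1&=D-2B-rA, & T_2&=T_1+D-C,\\
 T_3&=rA+2C-D+r(C-B), & T_4&=\tfrac{9}{10}V+\tfrac1{10}(rA-B+3C-D),\\
 T_5&=2(B-rA)+D-C, & T_6&=B-r^2Z+D-C,\\
 T_7&=V+\delta(Z+C-r^2A),
\end{align*}
except that $T_6=0$ when $n=4$. We record the identity
\begin{equation}
\label{eq:T7}
 T_7=\delta Z+T_4+\big(\tfrac1{10}-\delta\big)(r^2A-C)+\tfrac1{10}(B-rA).
\end{equation}

Approximate non-negativity of $T_1$, $T_3$ and $V$ will force a system into one
of two regimes. This mechanism is modeled on the example of Rivard-Cooke and Roy
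in \cite[Section 4]{RR2020}. The new feature lies in the pairs $(T_1,T_2)$ and
$(T_3,T_4)$. The two forms of a pair detect the same defect, in general at
different times, and the ratio of these times depends on the regime. This
separates the images of the two regimes, except where the defects vanish.

We first show that the two images meet.

\begin{proposition}
\label{prop:examples}
{\rm(i)} For each integer $k\ge1$, there is $F_k\in\cH_n$ with
$\max A(F_k)\ge1/(6r)$ and $\mu_T(F_k)=(0,\dots,0,\tau_k)$, where $\tau_k=0$ if
$n=4$ and $0<\tau_k\le\delta r^{-k}$ if $n\ge5$.

{\rm(ii)} For each $\tau\in[0,\delta/4]$, there is $G\in\cH_n$ with $\max A(G)=0$
and $\mu_T(G)=(0,\dots,0,\tau)$.
\end{proposition}

\begin{proof}
Choose an integer $k\ge1$, a number $s\in[2,2+\delta]$, and positive numbers
$b_0,b_1,\dots$ with $b_{i+1}\ge rb_i$. Put $a_i=b_{i-1}$ and $d_i=2b_i+ra_i$. We
construct a proper $n$-system by describing its successive moves. Initially, the
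components below $A$ are $0$. For $i\ge1$, the $i$-th round starts from
$(A,B,C,D)=(a_i,b_i,b_i,d_i)$ and proceeds as follows.
\begin{enumerate}
\item $C$ moves up to $d_i$.
\item Repeatedly, $D$ moves ahead and then $C$ catches up with it, until
$C=D=b_{i+1}$. The last of these moves of $D$ multiplies $D$ by $s$, and each
earlier one multiplies it by at most $2$.
\item $D$ moves up to $d_{i+1}$.
\item If $n\ge5$ and $k$ divides $i$, the components below $A$ move up to $a_i$,
one at a time, beginning with $Z$.
\item $A$ moves up to $b_i=a_{i+1}$, and then $B$ moves up to $b_{i+1}$.
\end{enumerate}
Condition (S3) holds at each transition.

(i) Take $b_i=r^i$ and $s=2$. After division by $a_i$, the vector $(A,B,C,D)$
passes in each round through the points
\begin{gather*}
 \ux_1=(1,r,r,3r),\quad \ux_2=(1,r,3r,3r),\quad \ux_3=(1,r,r^2,r^2),\\
 \ux_4=(1,r,r^2,3r^2),\quad \ux_5=(r,r,r^2,3r^2),\quad r\ux_1 .
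\end{gather*}
It follows straight segments, except between $\ux_2$ and $\ux_3$, where $B=rA$
and $3r\le C\le D\le 2C$. Substitution shows that $T_1,\dots,T_5$ are
non-negative throughout. Moreover $T_1$, $T_2$ and $T_5$ vanish at $\ux_2$, while
$T_3$ vanishes at $\ux_1$ and $T_4$ at $\ux_4$. At $\ux_1$, we have
$A/q\ge1/(6r)$.

Suppose that $n\ge5$. In steps (1)--(3), we have $r^2Z\le B$, with equality when
$i>1$ and $k$ divides $i-1$. In steps (4)--(5), we have $r^2Z\le D-C$. So $T_6$
is non-negative, and it vanishes at $\ux_2$ in infinitely many rounds.

By \eqref{eq:T7}, we have $T_7\ge\delta Z$ in steps (1)--(3), with equality at
$\ux_4$, and $T_7$ does not decrease in steps (4)--(5). For $n\ge5$ and $i>k$, we
have $Z\ge a_{i-k}$ in steps (1)--(3), with equality when $k$ divides $i$. This
gives the assertion on $\tau_k$.

(ii) Take $k=1$ and let $b_{i+1}/b_i\to\infty$. Then $A=o(q)$. So, up to $o(q)$,
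the forms $T_1,T_3,T_4,T_5,T_7$ take the values
\begin{gather*}
 D-2B,\qquad 2C-D+r(C-B),\qquad 2C-D+\tfrac1{10}(C-B),\\
 2B+D-C,\qquad (2+\delta)C-D,
\end{gather*}
and $T_6$ takes the value $B+D-C$ if $n\ge5$. Still up to $o(q)$, we have
$2B\le D\le2C$, except during the last two moves of step (2), where $B=o(q)$ and
the maximum of $D/C$ is $s$. Thus $T_1,\dots,T_6$ are all at least $-o(q)$. They
are equal to $o(q)$ at the start of a round for $T_1,T_3,T_4$, at the end of step
(1) for $T_2$, and at the end of step (2) for $T_5,T_6$. Finally, the lower limit
of $T_7/q$ is
\[
 \min\Big\{\frac{\delta}{4},\ \frac{2+\delta-s}{1+s}\Big\},
\]
which takes all values in $[0,\delta/4]$ as $s$ varies.
\end{proof}

\section{Systems with small exponents}
\label{sec:small}

In this section, $\uP$ is a proper $n$-system for which
$\ualpha=(\alpha_1,\dots,\alpha_7)=\mu_T(\uP)$ satisfies $\|\ualpha\|\le\delta$.
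For a linear form $X$, we write $X(q)$ instead of $X(\uP(q))$. The constants
implied by $O(\ )$ depend only on $n$. All estimates are meant for times and
indices beyond a threshold which depends on $\uP$. In particular, we have
\begin{equation}
\label{eq:basic}
 T_j(q)\ge-2\delta q\quad(1\le j\le7)\et V(q)\ge-O(\delta q).
\end{equation}
Since $q\le nD(q)$, the last inequality implies that $q=O(C(q))$.

As $\uP$ is proper, there is an unbounded sequence $q_1<t_1<q_2<t_2<\cdots$ such
that only $C$ and $D$ may move on $[q_j,t_j]$, while both are constant on
$[t_j,q_{j+1}]$. By (S3), we have $B=C$ at $q_j$. So we may write
\[
 (A,B,C,D)=\begin{cases}
  (a_j,b_j,b_j,d_j)&\text{at } q_j,\\
  (a_j,b_j,b_{j+1},d_{j+1})&\text{at } t_j.
 \end{cases}
\]
Condition (S3) also has the following consequences.
\begin{itemize}
\item[(B)] If $q\in[t_{j-1},q_j]$ and $B(q)>a_j$, then only $B$ moves on
$[q,q_j]$.
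\item[(C)] If $q\in[q_j,t_j]$ and $C(q)<d_j$, then only $C$ moves on $[q_j,q]$.
\end{itemize}
Let $I$ be the infinite set of indices $i$ with $d_{i+1}\neq d_i$. For $i\in I$,
there is a time $u_i\in[q_i,t_i]$ at which $(A,B,C,D)=(a_i,b_i,d_i,d_i)$. For any
$j$, we denote by $j^*$ the smallest element of $I$ with $j^*\ge j$. Finally, we
define $\sigma_j$ and $\epsilon_j$ by
\[
 ra_j=\sigma_jb_j\et d_j=(2+\sigma_j+\epsilon_j)b_j .
\]
Then, for all $j$ and all $i\in I$, we have
\begin{equation}
\label{eq:values}
\begin{gathered}
 T_1(q_j)=-T_3(q_j)=\epsilon_jb_j,\\
 T_1(u_i)=T_2(u_i)=\epsilon_ib_i,\qquad T_5(u_i)=2(1-\sigma_i)b_i .
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem:types}
{\rm(i)} We have $\epsilon_j=O(\delta)$ and $\sigma_j\le4$. The first $n-3$
coordinates of $\uP(q_j)$ have sum at most $b_j/100$.

{\rm(ii)} We have $b_{j^*}=(1+O(\delta))b_j$. If $j\notin I$, then only $B$ and
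$C$ move on $[q_j,q_{j+1}]$.

{\rm(iii)} Either $\sigma_j=O(\delta)$ for all large $j$, or
$\sigma_j=1+O(\delta)$ for all large $j$. In the second case, each large $i\in I$
satisfies $a_{i+1}\ge b_i$ and $b_{i+1}=(r+O(\delta))b_i$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:basic} and \eqref{eq:values}, we have
$|\epsilon_j|b_j\le2\delta nd_j\le2\delta n(2+r+|\epsilon_j|)b_j$. So
$\epsilon_j=O(\delta)$ and $q_j=O(b_j)$. Since
$T_5(q_j)=(3-\sigma_j+\epsilon_j)b_j$, we get $\sigma_j\le4$. Thus
$na_j\le4nb_j/r=b_j/100$.

(ii) If $j\le j'$ and $d_{j'}=d_j$, then $b_{j'}\le d_j=O(b_j)$ and
\begin{equation}
\label{eq:zigzag}
 2(b_{j'}-b_j)+r(a_{j'}-a_j)=\epsilon_jb_j-\epsilon_{j'}b_{j'}=O(\delta b_j).
\end{equation}
Both terms on the left are non-negative. Taking $j'=j^*$ gives the first
assertion. If $j\notin I$, taking $j'=j+1$ gives $a_{j+1}<b_j$, and (B) applies
at $t_j$.

(iii) We have $V(t_j)=r^2a_j-ra_{j+1}-\epsilon_{j+1}b_{j+1}$, and so
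\begin{equation}
\label{eq:barrier}
 a_{j+1}\le\sigma_jb_j+O(\delta b_{j+1}).
\end{equation}
Call $j$ \emph{active} if $a_{j+1}\ne a_j$. There are infinitely many active
indices. If $j$ is not active, then $\sigma_{j+1}\le\sigma_j$. If $j$ is active,
then $b_j\le a_{j+1}$ by (B), and \eqref{eq:barrier} yields
\[
 (1-\sigma_j)\sigma_{j+1}\le O(\delta).
\]
Thus, if $\sigma_j\le1/2$ for one large $j$, this persists, and
$\sigma_j=O(\delta)$ after the next active index. Otherwise, we have
$\sigma_j\ge1-O(\delta)$ for all large active $j$, and hence for all large $j$.

In the latter case, let $i\in I$. The value of $T_5(u_i)$ shows that
$\sigma_i\le1+O(\delta)$. By (ii), it follows that $\sigma_j=1+O(\delta)$ for all
large $j$. Since $b_{i+1}\ge d_i\ge2b_i$, the index $i$ must be active, so
$a_{i+1}\ge b_i$. Together with \eqref{eq:barrier} and
$\sigma_{i+1}=1+O(\delta)$, this gives $b_{i+1}=(r+O(\delta))b_i$.
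\end{proof}

We say that $\uP$ has \emph{type $0$} or \emph{type $1$} according to the two
cases of (iii). On $[t_{j-1},t_j]$, we have $A\le a_j$ and $q\ge b_j$. In type
$1$, we also have $q_j=(5+\theta_j+O(\delta))b_j$ with $0\le\theta_j\le0.01$.
Therefore
\begin{equation}
\label{eq:sep}
 \max A(\cF(\uP))=O(\delta)\ \text{ in type $0$},\qquad
 \max A(\cF(\uP))\ge\frac1{6r}\ \text{ in type $1$}.
\end{equation}
The next two lemmas give opposite inequalities for the two types.

\begin{lemma}
\label{lem:type0}
Suppose that $\uP$ has type $0$. Then
\begin{itemize}
\item[(i)] $\alpha_5\ge0$ and $\alpha_6\ge0$;
\item[(ii)] if $\alpha_1<0$, we have $\alpha_2<\frac34\alpha_1$;
\item[(iii)] if $\alpha_4<0$, we have $\alpha_3<\frac{19}{20}\alpha_4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q\in[t_{j-1},t_j]$. We have $Z(q)\le A(q)=O(\delta b_j)$.

(i) If $q\ge q_j$, then $B(q)=b_j$. If $q\le q_j$, then $D(q)-C(q)\ge b_j/2$. In
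both cases, $T_5(q)$ and $T_6(q)$ are non-negative.

(ii) Suppose that $T_1(q)<0$. The function $T_1$ is non-increasing on
$[t_{j-1},q_j]$ and non-decreasing on $[q_j,t_j]$. More precisely, we have
\[
 0\le 2(b_j-B(q))\le T_1(q)-T_1(q_j)=O(\delta b_j).
\]
Hence $q\ge B(q)+C(q)+D(q)\ge(4-O(\delta))b_j$. For $i=j^*$, formulas
\eqref{eq:values} and \eqref{eq:zigzag} give $T_2(u_i)\le T_1(q_j)\le T_1(q)$,
while Lemma \ref{lem:types} gives $u_i\le(5.01+O(\delta))b_j$. So
$T_2(u_i)/u_i\le0.79\,T_1(q)/q$, and (ii) follows.

(iii) Suppose that $T_4(q)<0$. Since $T_4=V+\frac1{10}(C-B-(r^2-r)A)$, we obtain
\[
 C(q)-B(q)=O(\delta q)=O(\delta C(q)).
\]
As $B(q)\le b_j\le C(q)$, both $B(q)$ and $C(q)$ are equal to
$(1+O(\delta))b_j$. By (B) and (C), only $B$ moves between $q$ and $q_j$ if
$q\le q_j$, and only $C$ moves if $q\ge q_j$. Thus $q_j=(1+O(\delta))q$ and
\[
 T_4(q)\ge T_4(q_j)=T_3(q_j)+\tfrac9{10}(r^2-r)a_j\ge T_3(q_j).
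\]
If $\alpha_4<0$, this yields $\alpha_3\le(1-O(\delta))\alpha_4$.
\end{proof}

\begin{lemma}
\label{lem:type1}
Suppose that $\uP$ has type $1$.
\begin{itemize}
\item[(i)] If $\alpha_1<0$, then $\alpha_2\ge\frac34\alpha_1$.
\item[(ii)] If $\alpha_1,\alpha_5\ge0$, then $\alpha_3\ge\frac{19}{20}\alpha_4$.
\item[(iii)] If $\alpha_1,\alpha_4,\alpha_5,\alpha_6\ge0$, then
$\alpha_1=\dots=\alpha_6=0$ and $\delta\ell/6\le\alpha_7\le\delta\ell$ for some
$\ell\in\{0,r^{-3},r^{-4},\dots\}$, with $\ell=0$ if $n=4$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $T_2(q)<0$, where $q\in[t_{j-1},t_j]$. Then
$D(q)-C(q)\le2\delta q$. This is impossible for $q\le q_j$, because there
$D-C\ge b_j$ and $q=O(b_j)$. So $q>q_j$, and $T_2(q)\ge T_1(q)\ge T_1(q_j)$.
Moreover,
\[
 q-q_j\ge C(q)-b_j\ge d_j-b_j-2\delta q .
\]
Since $d_j=(3+O(\delta))b_j$ and $q_j\le(5.01+O(\delta))b_j$, this gives
$q_j/q\le3/4$. Hence $T_2(q)/q\ge\frac34T_1(q_j)/q_j$, which proves (i).

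(ii) Put $\zeta_j=1-\sigma_j$. By \eqref{eq:values}, the hypotheses imply that
$\liminf_j\epsilon_j\ge0$, that $\liminf_{i\in I}\zeta_i\ge0$, and that
$\alpha_3\le0$. For $j\notin I$, Lemma \ref{lem:types} (ii) shows that
$\zeta_{j+1}\ge\zeta_j$ and $\epsilon_{j+1}\le\epsilon_j$. So the non-negative
numbers $\zeta=\limsup_j\zeta_j$ and $\epsilon=\limsup_j\epsilon_j$ satisfy
\[
 \zeta=\limsup_{i\in I}\zeta_i\et\epsilon=\limsup_{i\in I}\epsilon_{i+1}.
\]
For $i\in I$, a direct computation gives
\begin{equation}
\label{eq:key}
 -\frac{T_4(t_i)}{b_{i+1}}
  =\epsilon_{i+1}+\kappa_i\zeta_i+\xi_i-\frac{\zeta_{i+1}}{10},
\end{equation}
where, by Lemma \ref{lem:types} (iii),
\[
 \kappa_i=\frac{(9r+1)b_i}{10\,b_{i+1}}\in\Big[\frac9{10},1\Big]
 \et
 \xi_i=\frac{9r(a_{i+1}-b_i)}{10\,b_{i+1}}\ge0 .
\]
Let $\eta$ be the upper limit of \eqref{eq:key} along $I$. Each of the first
three terms on the right has a non-negative lower limit. Therefore
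$\eta+\zeta/10$ is at least as large as each of $\epsilon$, $9\zeta/10$ and
$\limsup_{i\in I}\xi_i$. As $b_{i+1}\le t_i\le4.01\,b_{i+1}$, we conclude that
\begin{equation}
\label{eq:eta}
 0\le\zeta\le\frac54\eta,\qquad \epsilon\le\frac98\eta,\qquad
 \limsup_{i\in I}\xi_i\le\frac98\eta,\qquad \alpha_4\le-\frac{\eta}{4.01}.
\end{equation}

Now suppose that $T_3(q)<0$, where $q\in[t_{j-1},t_j]$. If $q\le q_j$, we have
$r(b_j-B(q))\le d_j-2b_j\le2b_j$, and so $B(q)>a_j$. If $q\ge q_j$, the identity
$T_3=V+r(C-B)-(r^2-r)A$ gives $C(q)\le b_j+ra_j+O(\delta C(q))$, and so
$C(q)<d_j$. By (B) and (C), we obtain in both cases
\[
 0>T_3(q)\ge-\epsilon_jb_j+r|q-q_j|.
\]
Thus $q\ge q_j-O(\delta b_j)\ge4.99\,b_j$ and $T_3(q)/q\ge-\epsilon_j/4.99$.
Using \eqref{eq:eta}, which shows in particular that $\alpha_4\le0$, we get
\[
 \alpha_3\ge-\frac{\epsilon}{4.99}
 \ge\frac98\cdot\frac{4.01}{4.99}\,\alpha_4\ge\frac{19}{20}\alpha_4 .
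\]

(iii) Here \eqref{eq:eta} gives $\eta=0$. So $\alpha_3=\alpha_4=0$ and
$\epsilon_j\to0$, while $\zeta_i\to0$ and $\xi_i\to0$ along $I$. From
\eqref{eq:values} and the inequality $T_2(q)\ge T_1(q)$, we deduce that
$\alpha_1=\alpha_2=\alpha_5=0$. By the first equality in \eqref{eq:zigzag}, we
have $b_{j^*}\sim b_j$. Hence
\begin{equation}
\label{eq:rigid}
 b_j\sim ra_j\quad\text{for all $j$},\qquad
 a_{i+1}\sim ra_i\quad\text{for $i\in I$}.
\end{equation}

Put $z_j=Z(q_j)$ and $\ell=\liminf_{i\in I}z_i/b_{i+1}$. Let $j$ be large and let
$i=j^*$. On $[q_j,t_j]$, we have $Z=z_i$, $A=a_i$, $B=b_j$ and $C\le b_{i+1}$. So
\eqref{eq:T7} and \eqref{eq:rigid} give $T_7(q)\ge\delta z_i-o(q)$ there. This
bound extends to $[t_j,q_{j+1}]$, where $T_7$ is non-decreasing. As
$q_{j+1}\le6b_{i+1}$, it follows that $\alpha_7\ge\delta\ell/6$. On the other
hand, we have $T_7(t_i)=\delta z_i+o(t_i)$ and $t_i\ge b_{i+1}$ for $i\in I$. So
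$\alpha_7\le\delta\ell$. This completes the proof when $n=4$, since then $Z$ and
$T_6$ vanish.

Suppose that $n\ge5$. The set $I'$ of large indices $i$ with $z_{i+1}\ne z_i$ is
infinite, and it is contained in $I$. For $i\in I'$, Condition (S3) forces $Z$ to
meet $A$ during $[t_i,q_{i+1}]$, so $z_{i+1}\ge a_i$. With $i'=(i+1)^*$, we also
have
\[
 T_6(u_{i'})=b_{i'}-r^2z_{i+1}=r^2(a_i-z_{i+1})+o(a_i)
 \et u_{i'}=O(a_i).
\]
Since $\alpha_6\ge0$, this shows that $\alpha_6=0$ and that $z_{i+1}\sim a_i$
along $I'$. For large $i\in I$, let $i_0$ be the largest element of $I'$ below
$i$, and let $k_i\ge1$ be the number of elements of $I$ in $[i_0,i)$. Then $i_0$
tends to infinity with $i$, and $z_i=z_{i_0+1}$. So \eqref{eq:rigid} gives
\[
 z_i/b_{i+1}=(r+o(1))^{-k_i-2}.
\]
Thus $\ell$ is $0$ or is of the form $r^{-k}$ for an integer $k\ge3$.
\end{proof}

By \eqref{eq:sep}, the compact set $\{F\in\cH_n\,;\,\|\mu_T(F)\|\le\delta\}$ is
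the disjoint union of two compact sets $\cH^{(0)}$ and $\cH^{(1)}$, coming from
the systems of type $0$ and of type $1$ respectively. Put
\[
 E=\mu_T(\cH^{(0)})\cap\mu_T(\cH^{(1)}).
\]

\begin{corollary}
\label{cor:E}
If $n=4$, then $E=\{0\}$. If $n\ge5$, each point of $E$ has the form
$(0,\dots,0,\tau)$ with
\[
 \tau\in\{0\}\cup\bigcup_{k\ge3}\,[\delta r^{-k}/6,\ \delta r^{-k}].
\]
\end{corollary}

\begin{proof}
Both lemmas apply to a point $\ualpha$ of $E$. Lemma \ref{lem:type0} (i) gives
$\alpha_5,\alpha_6\ge0$. Lemmas \ref{lem:type0} (ii) and \ref{lem:type1} (i) give
$\alpha_1\ge0$. Lemmas \ref{lem:type0} (iii) and \ref{lem:type1} (ii) then give
$\alpha_4\ge0$. So Lemma \ref{lem:type1} (iii) applies. For $n=4$, Proposition
\ref{prop:examples} shows that $0\in E$.
\end{proof}

\section{Essential loops}
\label{sec:loops}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (ii) and (iii)]
Let $\cS=\image^*(\mu_T)$ for the map $T$ of Section \ref{sec:example}, and let
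$K$ be a subset of $E$ which is both open and closed in $E$. By Corollary
\ref{cor:E}, no point of $E$ has norm $\delta$. So there is a continuous function
$g\colon\bR^7\to[0,1]$ which is $1$ on $K$, and which vanishes on $E\setminus K$
and at all points of norm $\delta$. Define $\tilde f\colon\cH_n\to\bR$ by
\[
 \tilde f(F)=\begin{cases}
  g(\mu_T(F))&\text{if } F\in\cH^{(1)},\\
  0&\text{otherwise.}
 \end{cases}
\]
This function is continuous on $\cH^{(1)}$, and it vanishes on
$\cH^{(0)}\cup\{F\,;\,\|\mu_T(F)\|\ge\delta\}$. These two closed sets cover
$\cH_n$, so $\tilde f$ is continuous. Since $g$ takes integer values on $E$, the
class of $\tilde f(F)$ modulo $\bZ$ depends only on $\mu_T(F)$. As $\cH_n$ is
compact, the surjection $\mu_T\colon\cH_n\to\cS$ is a quotient map. Hence
$\tilde f$ induces a continuous map $f\colon\cS\to\bR/\bZ$. A loop in $\cS$ whose
image under $f$ has non-zero degree is not null-homotopic.

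Suppose that $n=4$, and take $K=E=\{0\}$. Choose $G\in\cH^{(0)}$ and
$F\in\cH^{(1)}$ with $\mu_T(G)=\mu_T(F)=0$. By Theorem \ref{thm:H}, there is a
path from $G$ to $F$ in $\cH_n$. The map $\mu_T$ sends it to a loop in $\cS$,
whose image under $f$ has degree $\tilde f(F)-\tilde f(G)=1$.

Suppose now that $n\ge5$. Proposition \ref{prop:examples} provides
$F_k\in\cH^{(1)}$ and $G_k\in\cH^{(0)}$ such that $\mu_T(F_k)=\mu_T(G_k)$ is
non-zero and tends to $0$. Along a subsequence, they converge to sets
$F\in\cH^{(1)}$ and $G\in\cH^{(0)}$ with $\mu_T(F)=\mu_T(G)=0$. Let $U$ be a
neighborhood of $0$ in $\cS$. By Theorem \ref{thm:H}, the space $\cH_n$ is
locally path connected. So, for some $k$, there are paths from $F$ to $F_k$ and
from $G_k$ to $G$ inside $\mu_T^{-1}(U)$. Their images form a loop in $U$ based
at $0$. By Corollary \ref{cor:E}, we can choose $K$ to contain $\mu_T(F_k)$ but
not $0$. The image of the loop under $f$ then has degree
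\[
 \tilde f(F_k)-\tilde f(F)+\tilde f(G)-\tilde f(G_k)=1 .
\]
This proves (iii), and with it (ii) for $n\ge5$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bi1949}
R.~H.~Bing,
Partitioning a set,
\textit{Bull.\ Amer.\ Math.\ Soc.} \textbf{55} (1949), 1101--1110.

\bibitem{La2009}
M.~Laurent,
On transfer inequalities in Diophantine approximation,
in: \textit{Analytic Number Theory in Honour of Klaus Roth},
Cambridge Univ.\ Press, 2009, 306--314.

\bibitem{Na1992}
S.~B.~Nadler, Jr.,
\textit{Continuum Theory: An Introduction},
Marcel Dekker, New York, 1992.

\bibitem{RR2020}
M.~Rivard-Cooke and D.~Roy,
Counter-examples in parametric geometry of numbers,
\textit{Acta Arith.} \textbf{196} (2020), 303--323.

\bibitem{RR2025}
M.~Rivard-Cooke and D.~Roy,
Best versus uniform Diophantine approximation,
arXiv:2504.03106.

\bibitem{R2015}
D.~Roy,
On Schmidt and Summerer parametric geometry of numbers,
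\textit{Ann.\ of Math.} \textbf{182} (2015), 739--786.

\bibitem{R2017}
D.~Roy,
On the topology of Diophantine approximation spectra,
\textit{Compos.\ Math.} \textbf{153} (2017), 1512--1546; arXiv:1610.06005.

\bibitem{SS2009}
W.~M.~Schmidt and L.~Summerer,
Parametric geometry of numbers and applications,
\textit{Acta Arith.} \textbf{140} (2009), 67--91.

\bibitem{SS2013}
W.~M.~Schmidt and L.~Summerer,
Diophantine approximation and parametric geometry of numbers,
\textit{Monatsh.\ Math.} \textbf{169} (2013), 51--104.

\end{thebibliography}

\end{document}
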